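\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\jet}{\mathbf{j}}

\begin{document}

\title[Boundary blow-up and local analyticity]{Boundary blow-up and local analyticity for the complex Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\CC^n$ be a bounded pseudoconvex domain, and let $u$ be the potential of its complete K\"ahler--Einstein metric. We show that the Lee--Melrose expansion of $e^{-u}$ converges near every point at which $\pa\Omega$ is real analytic and strictly pseudoconvex, whatever the rest of the boundary may be. Convergence was known when the whole boundary is analytic, and the local statement had been expected to fail. The proof combines a reduction to Fuchsian form with piecewise analytic contact flows.
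\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\CC^n$, $n\geq 2$, be a bounded pseudoconvex domain. We are concerned with the equation
\begin{equation}\label{eq:MA}
\det(u_{j\bar k})=e^{(n+1)u},\qquad (u_{j\bar k})>0.
\end{equation}
For $n=1$ this would be Liouville's equation $\Delta u=4e^{2u}$, and $v=e^{-u}$ would be the hyperbolic radius. In every dimension, $v$ solves Fefferman's equation $J(v)=1$, where
\[
J(\rho)=(-1)^n\det\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}
=\rho^{n+1}\det\big((-\log\rho)_{j\bar k}\big).
\]
The following facts are available (a recent summary may be found in \cite{HS}).
\begin{enumerate}
\item Exactly one solution $u_\Omega$ of \eqref{eq:MA} defines a complete metric on $\Omega$. This metric is K\"ahler--Einstein. The function $u_\Omega$ is real analytic in $\Omega$ and tends to $+\infty$ at the boundary \cite{CY,MY}.
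\item Near a smooth strictly pseudoconvex boundary point, there is a defining function $\rho$, positive in $\Omega$, such that
\begin{equation}\label{eq:Feff}
J(\rho)=1+f\rho^{n+1}
\end{equation}
with $f$ smooth \cite{F}. It is obtained from any defining function by finitely many differentiations and algebraic operations, so it may be taken real analytic if the boundary is. We write $f_0$ for the restriction of $f$ to $\pa\Omega$, the \emph{obstruction function}.
\item If $\Omega$ is smooth and strictly pseudoconvex, then $e^{-u_\Omega}$ has an asymptotic expansion $\rho\sum_{k\geq0}\eta_k(\rho^{n+1}\log\rho)^k$ with smooth $\eta_k$ \cite{LM}. It is formally determined by the boundary and by one further function $\psi$ on the boundary \cite{Gr}. Local regularity results of finite order are given in \cite{Bl,Go}.
\item If, in addition, the \emph{whole} of $\pa\Omega$ is real analytic, the expansion converges. This is a theorem of Han and Jiang \cite{HJ}.
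\item If only a portion of $\pa\Omega$ is analytic, Han and Jiang obtain estimates of Gevrey type for the tangential derivatives. They also give a counterexample for a model linearized equation, which suggests to them that no local convergence theorem holds for \eqref{eq:MA}.
\end{enumerate}
The question left open in \cite{HJ} is thus whether convergence is a local property. It is delicate for two reasons.
\begin{enumerate}
\item The function $\psi$ depends on all of $\Omega$. Its analyticity cannot be read off from a formal computation, as that of $f_0$ can.
\item In the problems of real hyperbolic type for which convergence theorems are known \cite{K2,HJ2}, the equation degenerates at the same rate in all tangential directions. Here one direction degenerates faster than the others, and ordinary cut-off functions lead only to Gevrey bounds.
\end{enumerate}

We answer the question in the affirmative. Let $P\in\pa\Omega$. Assume that $\Omega=\{\rho>0\}$ near $P$, where $\rho$ is real analytic and $d\rho(P)\neq0$, and that $\pa\Omega$ is strictly pseudoconvex at $P$. A \emph{local large solution} is a smooth solution of \eqref{eq:MA} on $\Omega\cap U$, for some neighborhood $U$ of $P$, which tends to $+\infty$ at every point of $\pa\Omega\cap U$. The function $u_\Omega$ is an example.

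\begin{theorem}\label{th:main}
For every local large solution $u$, there is a positive real analytic function $\Psi$ on a neighborhood of $(P,0)$ in $\CC^n\times\RR$ such that
\[
e^{-u(z)}=\rho(z)\,\Psi\big(z,\rho(z)^{n+1}\log\rho(z)\big)
\]
for all $z\in\Omega$ close to $P$.
\end{theorem}

The proof also classifies these solutions.

\begin{theorem}\label{th:class}
Let $\rho$ be real analytic and satisfy \eqref{eq:Feff}. Every local large solution has the form
\[
u=-\log\rho+\rho^{n+1}\Big(\psi-\frac{f_0}{n+2}\log\rho\Big)+O(\rho^{n+3/2})
\]
near $P$. The map $u\mapsto\psi$ is a bijection from the germs at $P$ of local large solutions onto the germs at $P$ of real-valued analytic functions on $\pa\Omega$.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(a)} If $f_0$ vanishes near $P$, in particular if $\pa\Omega$ is locally biholomorphic to a sphere, then $e^{-u_\Omega}$ extends real analytically across $\pa\Omega$ near $P$.

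{\rm(b)} Let two bounded pseudoconvex domains coincide near $P$. If the corresponding functions $\psi$ have the same Taylor series at the single point $P$, then the domains are equal.
\end{corollary}

\begin{remark}
Nothing is assumed about $\pa\Omega$ away from $P$. The proof uses neither \cite{LM} nor \cite{HJ}, and the global convergence theorem is a special case.
\end{remark}

\begin{remark}
Theorem \ref{th:main} does not depend on the choice of the analytic function $\rho$. Indeed, if $\tilde\rho=a\rho$, then $\tilde\rho^{n+1}\log\tilde\rho=a^{n+1}(\rho^{n+1}\log\rho+\rho^{n+1}\log a)$.
\end{remark}

\begin{remark}
The result is a nonlinear counterpart of the local analyticity theorem of Treves and Tartakoff for the $\bar\pa$-Neumann problem \cite{Tr,Ta}. Like that theorem, it depends on the contact structure of the boundary, so it does not conflict with counterexamples for model equations. If the fields $X_i$ introduced below are replaced by commuting fields, our argument breaks down, and the situation resembles the non-analytic example of Baouendi and Goulaouic \cite{BG}.
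\end{remark}

\section{Outline of the proof and plan of the paper}\label{sec:outline}

We follow the scheme by which Kichenassamy \cite{K} proved the optimal boundary regularity of the hyperbolic radius in the plane. One removes the singular part of the solution. The remaining, renormalized unknown solves a degenerate equation of Fuchsian type, and is first controlled by comparison and by scaled Schauder estimates. One then constructs a function having the expected regularity, and proves that the difference is flat. In our case the difference will be zero.

From now on, $\rho$ is analytic and satisfies \eqref{eq:Feff}, and $u$ is a local large solution. The renormalized unknown is
\[
w=u+\log\rho.
\]
The complex tangent spaces form an analytic contact structure on $\pa\Omega$. By Darboux's theorem, there are analytic coordinates
\[
x=(x',x'',t)=(x^1,\dots,x^{2n-2},t),\qquad x',x''\in\RR^{n-1},
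\]
on $\pa\Omega$, centered at $P$, in which this structure is the kernel of $\vartheta=dt-x''\cdot dx'$. We extend them so that $(x,\rho)$ is an analytic chart of $\CC^n$ near $P$. The fields
\[
X_a=\pa_{x'_a}+x''_a\pa_t,\qquad X_{n-1+a}=\pa_{x''_a}\qquad(1\leq a\leq n-1)
\]
span the contact planes. Put $r=\sqrt\rho$ and
\[
V_0=D=\rho\pa_\rho,\qquad V_i=rX_i\quad(1\leq i\leq 2n-2),\qquad V_*=\rho\pa_t.
\]
A \emph{$V$-derivative of order $m$} is a product of $m$ of these fields. We also set
\[
\jet w=(D^i\pa_x^\beta w)_{i+|\beta|\leq2},\qquad \Delta_s=\{x\in\CC^{2n-1}:|x|_\infty<s\}.
\]
In section \ref{sec:prel}, we bring \eqref{eq:MA} to the Fuchsian form
\begin{equation}\label{eq:fuchs}
L_0w=Q(w,Dw,D^2w)+\rho S(x,\rho,\jet w),\qquad L_0=(D+1)(D-n-1).
\end{equation}
Here $Q$ is entire and vanishes to second order at the origin. The function $S$ is holomorphic for $(x,\rho)$ near $0$ and entire in its last argument. Both are real for real arguments, and
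\begin{equation}\label{eq:source}
\rho S(x,\rho,0)=-f_0(x)\rho^{n+1}+O(\rho^{n+2}).
\end{equation}

Sub- and super-solutions, followed by scaling, give the first estimate (section \ref{sec:flat}).

\begin{theorem}\label{th:flat}
The function $w$ and its $V$-derivatives of all orders tend to zero as $\rho\to0$, uniformly for real $x$ near $0$.
\end{theorem}

The main step is analyticity in $x$, uniformly up to the boundary. We move $w$ by a family of contact transformations which are the identity outside a small ball, and which nevertheless depend analytically on a parameter. Contact transformations respect the two rates of degeneracy. The linear theory of section \ref{sec:linear} therefore allows us to apply the implicit function theorem without loss of derivatives. The outcome (section \ref{sec:tang}) is:

\begin{theorem}\label{th:tang}
For every $\eta>0$, there are $s,\rho_0>0$ such that $w$, $Dw$ and $D^2w$ extend continuously to $\Delta_s\times(0,\rho_0]$, are holomorphic in $x$, and satisfy
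\[
|w|+|Dw|+|D^2w|\leq\eta.
\]
\end{theorem}

The extension solves \eqref{eq:fuchs}, by the identity theorem. We may now treat \eqref{eq:fuchs} as a differential equation in $\rho$. For a given $\psi$, let
\[
p_{n+1}(x,\ell)=\psi(x)-\frac{f_0(x)}{n+2}\,\ell.
\]
The next three results are proved in sections \ref{sec:lead}, \ref{sec:series} and \ref{sec:uniq} respectively.

\begin{theorem}\label{th:lead}
There is a function $\psi$, holomorphic near $x=0$ and real for real $x$, such that
\begin{equation}\label{eq:lead}
\jet\big(w-\rho^{n+1}p_{n+1}(x,\log\rho)\big)=O(\rho^{n+3/2})
\end{equation}
uniformly on some $\Delta_s$.
\end{theorem}

\begin{theorem}\label{th:series}
For every $\psi$ holomorphic near $0$ and real for real $x$, there is a convergent power series $W(x,\rho,\sigma)$ with real coefficients such that
\[
w_\psi=W(x,\rho,\rho^{n+1}\log\rho)
\]
satisfies \eqref{eq:fuchs} and \eqref{eq:lead}. If $f_0\equiv0$, then $W$ does not depend on $\sigma$.
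\end{theorem}

\begin{theorem}\label{th:uniq}
With $\psi$ as in theorem \ref{th:lead}, we have $w=w_\psi$ near $P$.
\end{theorem}

Theorem \ref{th:main} follows, with $\Psi=e^{-W}$. So do the expansion and the injectivity in theorem \ref{th:class}. For surjectivity, note that $\jet w_\psi\to0$ as $\rho\to0$. By \eqref{eq:G} and \eqref{eq:H} below, $-\log\rho+w_\psi$ is then strictly plurisubharmonic near $P$, and is thus a local large solution.

Part (a) of corollary \ref{cor} is the last assertion of theorem \ref{th:series}. In the spherical case, one may choose $\rho$ with $J(\rho)=1$, by pulling back $1-|z|^2$ and multiplying by a power of the modulus of the Jacobian. In part (b), the two functions $\psi$ agree near $P$, and hence so do the two potentials. By analyticity, the potentials agree on the component $\Omega'$ of $\Omega_1\cap\Omega_2$ adjacent to $P$. At a point of $\pa\Omega'\cap\Omega_1$, the first would be finite and the second infinite. Hence $\Omega'=\Omega_1$, and likewise $\Omega'=\Omega_2$.

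Several ingredients come from earlier work. The scaled H\"older spaces go back to \cite{CY}, and the fields $V_I$ describe the structure studied in \cite{EMM}. Proving analyticity by inserting a parameter into the equation is a method of Angenent \cite{A}; Koch, R\"uland and Shi \cite{KRS} localized it by flows of piecewise polynomial vector fields. Contact vector fields also underlie Tartakoff's localization of the missing direction \cite{Ta}. What we add is the use of piecewise polynomial \emph{contact Hamiltonians} in the parameter method. Sections \ref{sec:lead}--\ref{sec:uniq} apply standard techniques for Fuchsian equations, as in \cite{GeT,KL,K2,HJ}; we include the proofs.

\section{Preliminary computations}\label{sec:prel}

\subsection{An adapted frame}
By strict pseudoconvexity and the Gram--Schmidt process, there are analytic $(1,0)$ vector fields $Z_0,\dots,Z_{n-1}$ near $P$ such that
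\[
Z_a\rho=\delta_{a0},\qquad -\rho_{j\bar k}Z_a^j\bar Z_b^k=\delta_{ab}\quad\text{for }(a,b)\neq(0,0).
\]
Let $\kappa=-\rho_{j\bar k}Z_0^j\bar Z_0^k$. Put $e_a=r^{m_a}Z_a$, where $m_0=2$ and $m_a=1$ for $a\geq1$. For any function $h$, let $H[h]$ be the matrix with entries $H[h]_{ab}=h_{j\bar k}e_a^j\bar e_b^k$. Then
\begin{equation}\label{eq:G}
G:=H[-\log\rho]=\mathrm{diag}(1+\kappa\rho,1,\dots,1).
\end{equation}
Dividing \eqref{eq:MA} by $\det((-\log\rho)_{j\bar k})=J(\rho)\rho^{-n-1}$, we obtain
\begin{equation}\label{eq:F}
F[w]:=\det(G+H[w])-\frac{1+\kappa\rho}{J(\rho)}\,e^{(n+1)w}=0.
\end{equation}

Let $\mathcal A$ be the ring of complex-valued functions analytic in $(x,r)$ near $0$, and let $\mathcal V$ be the $\mathcal A$-module spanned by the $V_I$. Since $D=\frac12r\pa_r$, the $V_I$ map $\mathcal A$ into itself. Their commutators are combinations of the $V_I$ with constant coefficients.

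\begin{lemma}\label{lem:frame}
The fields $e_a,\bar e_a$ form a basis of $\mathcal V$, and $H[h]_{ab}=e_a\bar e_bh-Y_{ab}h$ for some $Y_{ab}\in\mathcal V$.
\end{lemma}

\begin{proof}
Any analytic field $Z$ equals $(Z\rho)\pa_\rho+\sum_i(Zx^i)X_i+\vartheta(Z)\pa_t$, so $\rho Z\in\mathcal V$. For $a\geq1$, the function $\vartheta(Z_a)$ vanishes on $\pa\Omega$ and is therefore divisible by $\rho$. Thus
\[
e_a=\sum_i(Z_ax^i)V_i+r\,\frac{\vartheta(Z_a)}\rho\,V_*,\qquad
e_0=V_0+r\sum_i(Z_0x^i)V_i+\vartheta(Z_0)V_*.
\]
On $\pa\Omega$, the $Z_a,\bar Z_a$ with $a\geq1$ span the complexified contact plane. The field $Z_0-\bar Z_0$ is tangent to $\pa\Omega$ and transverse to this plane, so $\vartheta(Z_0)\neq\vartheta(\bar Z_0)$. The matrix of the $e_a,\bar e_a$ in the basis $(V_I)$ is therefore invertible at $r=0$. Finally,
\[
Y_{ab}=e_a(\bar e_b^k)\pa_{\bar k}=\tfrac12m_b\delta_{a0}\,\bar e_b+r^{m_a+m_b}Z_a(\bar Z_b^k)\pa_{\bar k},
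\]
and $m_a+m_b\geq2$.
\end{proof}

Consequently, $F[h]$ is a polynomial in $V_Ih$, $V_IV_Kh$ and $e^{(n+1)h}$, with coefficients in $\mathcal A$.

\subsection{The Fuchsian form}
By the chain rule in the coordinates $(x,\rho)$, the derivative $w_{j\bar k}$ is the sum of $w_{\rho\rho}\rho_j\rho_{\bar k}+w_\rho\rho_{j\bar k}$, of terms $\pa_xw_\rho$ carrying a factor $\rho_j$ or $\rho_{\bar k}$, and of terms in $\pa_xw$ and $\pa_x^2w$. For $a,b\geq1$, it follows that
\begin{equation}\label{eq:H}
\begin{gathered}
H[w]_{00}=D^2w-Dw+\rho\Lambda_{00},\qquad H[w]_{ab}=-\delta_{ab}Dw+\rho\Lambda_{ab},\\
H[w]_{0b}=r\Lambda_{0b},\qquad H[w]_{a0}=r\Lambda_{a0},
\end{gathered}
\end{equation}
where the $\Lambda$'s are linear forms in $\jet w$ with coefficients analytic in $(x,\rho)$. In the determinant, the factors $r$ occur in pairs. Equation \eqref{eq:F} therefore reads
\[
(1+D^2w-Dw)(1-Dw)^{n-1}-e^{(n+1)w}=\rho S(x,\rho,\jet w),
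\]
with $\rho S(x,\rho,0)=(1+\kappa\rho)(J(\rho)^{-1}-1)$. The linear part of the left-hand side is $D^2w-nDw-(n+1)w=L_0w$. This proves \eqref{eq:fuchs} and \eqref{eq:source}.

\subsection{Inversion of $L_0$}
We write $|y|_2=|y|+|Dy|+|D^2y|$.

\begin{lemma}\label{lem:ode}
Let $y\in C^2(0,\rho_0]$, and assume that $y$ and $g=L_0y$ are bounded.

{\rm(i)} If $|g|\leq M(\rho+\eps)^\gamma$, with $\eps\geq0$ and $0<\gamma<n+1$, then
\[
|y|_2\leq C(n,\gamma)\Big[\big(|y(\rho_0)|+\sup|g|\big)(\rho/\rho_0)^{n+1}+M(\rho+\eps)^\gamma\Big].
\]

{\rm(ii)} If $|g|\leq M\rho^\gamma$, with $\gamma\geq n+\frac32$, then $y=\psi\rho^{n+1}+\tilde y$, where $\psi$ is a constant and
\[
|D^i\tilde y|\leq C(n)M\gamma^{i-2}\rho^\gamma\qquad(i=0,1,2).
\]
\end{lemma}

\begin{proof}
The kernel of $L_0$ is spanned by $\rho^{-1}$ and $\rho^{n+1}$. As $y$ is bounded,
\[
y=c\Big(\frac\rho{\rho_0}\Big)^{n+1}-\frac1{n+2}\left[\int_0^\rho\frac\tau\rho\,g\,\frac{d\tau}\tau+\int_\rho^{\rho_0}\Big(\frac\rho\tau\Big)^{n+1}g\,\frac{d\tau}\tau\right],
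\]
with $|c|\leq|y(\rho_0)|+\sup|g|$. Differentiation gives a similar formula for $Dy$, and $D^2y=g+nDy+(n+1)y$. Part (i) follows from $\tau+\eps\leq(\rho+\eps)\max(1,\tau/\rho)$.

In case (ii), the second integral converges at $0$, and the formula gives
\[
\tilde y=\frac1{n+2}\int_0^\rho\Big[\Big(\frac\rho\tau\Big)^{n+1}-\frac\tau\rho\Big]g\,\frac{d\tau}\tau.
\]
The kernels giving $\tilde y$ and $D\tilde y$ are positive. Hence $|D^i\tilde y|\leq M\gamma^i\rho^\gamma/[(\gamma+1)(\gamma-n-1)]$ for $i=0,1$. Since $\gamma-n-1\geq\gamma/(2n+3)$, the result follows, the case $i=2$ coming from the equation.
\end{proof}

\section{Sub- and super-solutions and proof of theorem \ref{th:flat}}\label{sec:flat}

We use the following comparison principle. Let $u_1$ be plurisubharmonic with $\det(u_{1,j\bar k})\geq e^{(n+1)u_1}$, and let $\det(u_{2,j\bar k})\leq e^{(n+1)u_2}$. At an interior maximum of $u_1-u_2$ we have $0\leq(u_{1,j\bar k})\leq(u_{2,j\bar k})$, and therefore $u_1\leq u_2$ at that point.

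\subsection{Scaled charts}
Let $\BB$ be the unit ball of $\CC^n$. For $z_0\in\Omega$ close to $P$, put $\rho_*=\rho(z_0)$ and
\[
\Theta(\zeta)=z_0+c\sum_{a=0}^{n-1}\zeta_ae_a(z_0),\qquad\zeta\in\overline\BB.
\]
If the constant $c>0$ is small, the following hold uniformly in $z_0$.
\begin{enumerate}
\item The function $(\rho\circ\Theta)/\rho_*$ lies between $\frac12$ and $2$ and is bounded in every $C^m(\overline\BB)$. Indeed, $\rho\circ\Theta=\rho_*+2c\rho_*\mathrm{Re}\,\zeta_0+O(c^2\rho_*)$, and its derivatives of order at least two are $O(\rho_*)$.
\item The ratio $|\det\Theta'|^2/\rho_*^{n+1}$ lies between two positive constants.
\item In the coordinates $\zeta$, the fields $e_a$ have coefficients bounded in every $C^m(\overline\BB)$.
\end{enumerate}
To check (3), let $(\theta_b)$ be the basis dual to $(Z_b(z_0))$. The $\zeta_b$-component of $e_a$ is
\[
c^{-1}(\rho/\rho_*)^{m_a/2}\rho_*^{(m_a-m_b)/2}\theta_b(Z_a).
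\]
A negative power of $\rho_*$ occurs only for $b=0$ and $a\geq1$. In that case, $\theta_0(Z_a)$ vanishes at $z_0$, so it is $O(\rho_*^{1/2})$ in every $C^m(\overline\BB)$.

For any function $h$, let $h^\Theta=h\circ\Theta+\frac1{n+1}\log|\det\Theta'|^2$. Then $u^\Theta$ solves \eqref{eq:MA} on $\overline\BB$. The function $-\log(1-|\zeta|^2)$ solves \eqref{eq:MA} on $\BB$ and is infinite on $\pa\BB$, so comparison gives $u^\Theta(0)\leq0$. By (2),
\begin{equation}\label{eq:upper}
w\leq C\quad\text{near }P.
\end{equation}

\subsection{Convergence of $w$ to zero}
For $z_1\in\pa\Omega$ near $P$, there is a pluriharmonic polynomial $h_1$ such that
\[
-C|z-z_1|\leq h_1(z)\leq-c_0|z-z_1|^2
\]
for $z\in\overline\Omega$ near $z_1$, uniformly in $z_1$. It is given, up to sign, by the real part of the Levi polynomial of a strictly plurisubharmonic defining function.

Let $\eta>0$, and set
\[
\rho^+=\rho+|z-z_1|^4+\eps,\qquad\rho^-=\rho-\eps,\qquad0<\eps\leq\delta.
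\]
If $\delta$ is small, independently of $z_1$, these functions are $C^2$-close to $\rho$ on the ball $B=B_\delta(z_1)$, and $|\log J(\rho^\pm)|\leq(n+1)\eta$ there. The complex Hessian of $-\log\rho^+$ is positive on $\ker\pa\rho^+$ and has positive determinant, so it is positive definite. Since $h_1\leq0$, for every $A>0$ the functions
\[
\underline u=-\log\rho^+-\eta+Ah_1,\qquad\overline u=-\log\rho^-+\eta-Ah_1
\]
are a sub-solution on $B\cap\Omega$ and a super-solution on $B\cap\{\rho>\eps\}$ respectively.

Because $u$ is large, it is bounded below near $P$. On $\Omega\cap\pa B$ we have $\underline u\leq-4\log\delta-Ac_0\delta^2$, and on $\{\rho>\eps\}\cap\pa B$ we have $\overline u\geq-\log\rho+Ac_0\delta^2$. In view of \eqref{eq:upper}, we may fix $A$, independent of $\eps$ and $z_1$, so that $\underline u\leq u$ and $u\leq\overline u$ on these two sets. On the remaining parts of the boundaries, $u-\underline u$ and $\overline u-u$ tend to $+\infty$. We apply the comparison principle and let $\eps\to0$:
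\[
-\log\big(1+|z-z_1|^4/\rho\big)-\eta+Ah_1\leq w\leq\eta-Ah_1\quad\text{on }B\cap\Omega.
\]
Given $z$, take for $z_1$ the nearest boundary point, so that $|z-z_1|\leq C\rho(z)$. We obtain $\limsup_{\rho\to0}|w|\leq\eta$, uniformly near $P$. As $\eta$ is arbitrary, $w\to0$.

\subsection{Derivatives}
We use Savin's theorem on small solutions \cite[Theorem 1.1]{S}, in the following form. Let $E(M,y,\zeta)$ be nondecreasing in the real symmetric matrix $M$, with $E(0,0,\zeta)=0$. Assume that, for $|M|,|y|\leq\delta$ and $\zeta\in\BB$, it is uniformly elliptic and of class $C^2$ with bounded second derivatives. Then there are $c_1>0$ and $\alpha\in(0,1)$ such that every viscosity solution of $E(\nabla^2h,h,\zeta)=0$ in $\BB$ with $|h|\leq c_1$ satisfies $\|h\|_{C^{2+\alpha}(\frac12\BB)}\leq\delta$.

Let $z_k$ tend to a boundary point near $P$, and let $\Theta_k$ be the corresponding charts. By (1) and (2), a subsequence of $(-\log\rho)^{\Theta_k}$ converges in $C^\infty(\overline\BB)$ to a plurisubharmonic function $u_\infty$. By \eqref{eq:Feff}, $u_\infty$ solves \eqref{eq:MA}; in particular, it is strictly plurisubharmonic. Since $w\to0$, the functions $h_k=u^{\Theta_k}-u_\infty$ tend to zero uniformly. They solve the equation defined by
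\[
E(M,y,\zeta)={\det}_+\big(u_{\infty,j\bar l}+M_{j\bar l}\big)-e^{(n+1)(u_\infty+y)}.
\]
Here $(M_{j\bar l})$ is the complex Hessian of a function with real Hessian $M$, and $\det_+$ is the determinant on nonnegative matrices, extended by zero.

Savin's theorem applies for small $\delta$, and bounds $h_k$ in $C^{2+\alpha}(\frac12\BB)$, within the range of uniform ellipticity. Schauder estimates then bound $h_k$ in every $C^m(\frac14\BB)$. Hence $h_k$, and with it $w\circ\Theta_k$, tends to zero in each of these spaces. By (3) and lemma \ref{lem:frame}, every $V$-derivative of $w$ at $z_k$ tends to zero along the subsequence. The sequence $(z_k)$ being arbitrary, theorem \ref{th:flat} is proved.

\section{Fuchsian operators on the half-space}\label{sec:linear}

The fields $V_I$ are defined on all of $\HH=\RR^{2n-1}\times(0,\infty)$. Each of them is invariant under the maps
\begin{align*}
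(x',x'',t,\rho)&\mapsto(x'+a',\,x''+a'',\,t+a+a''\cdot x',\,\rho),\\
(x',x'',t,\rho)&\mapsto(\mu x',\,\mu x'',\,\mu^2t,\,\mu^2\rho),\qquad\mu>0.
\end{align*}
These generate a group $\Gamma$ which acts transitively on $\HH$. Fix $\alpha\in(0,1)$ and a closed ball $B_0\subset\HH$. Let $C^{k+\alpha}_\sharp$ be the space of complex-valued functions on $\HH$ such that
\[
\|h\|_{k+\alpha}=\sup_{\gamma\in\Gamma}\|h\circ\gamma\|_{C^{k+\alpha}(B_0)}<\infty.
\]
Another choice of $B_0$ gives an equivalent norm. These spaces are Banach algebras, and $V_I$ maps $C^{k+1+\alpha}_\sharp$ to $C^{k+\alpha}_\sharp$. The norm $\|h\|_{k+\alpha}$ is controlled by the suprema of the $V$-derivatives of $h$ of order at most $k+1$. In particular, a compactly supported function of class $C^{k+1}$ in $(x,r)\in\RR^{2n-1}\times[0,\infty)$ belongs to $C^{k+\alpha}_\sharp$.

\begin{lemma}\label{lem:iso}
Let $L=a^{IK}V_IV_K+b^IV_I-c$ have real coefficients in $C^\alpha_\sharp$, with $(a^{IK})$ uniformly positive definite and $c\geq c_0>0$. Then $L:C^{2+\alpha}_\sharp\to C^\alpha_\sharp$ is an isomorphism.
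\end{lemma}

\begin{proof}
It is enough to consider real functions. Given $g\in C^\alpha_\sharp$, solve $Lh_k=g$, with zero boundary values, on smooth relatively compact domains exhausting $\HH$. The maximum principle gives $|h_k|\leq\sup|g|/c_0$. The interior Schauder estimates for $h_k\circ\gamma$ near $B_0$ have constants independent of $\gamma\in\Gamma$. A subsequence therefore converges to a solution $h$ with $\|h\|_{2+\alpha}\leq C\|g\|_\alpha$.

For injectivity, let
\[
\Xi=\log\big[(1+\rho+|x'|^2+|x''|^2)^2+t^2\big]-\log\rho.
\]
This function is nonnegative and proper on $\HH$. Its $V$-derivatives of orders one and two are bounded, so $L\Xi\leq C$. If $h$ is bounded and $Lh=0$, then $h-\eps\Xi$ attains its maximum, and $c(h-\eps\Xi)\leq\eps L\Xi\leq C\eps$ at that point. Letting $\eps\to0$ gives $h\leq0$. The same applies to $-h$.
\end{proof}

\section{Construction of contact flows and proof of theorem \ref{th:tang}}\label{sec:tang}

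Choose $R>0$ so small that the following hold on
\[
\mathcal N=\{|x|<3R,\ 0<\rho<3R\}.
\]
The coefficients of $F$, and the change of basis in lemma \ref{lem:frame} together with its inverse, are analytic in $(x,r)$ on $\overline{\mathcal N}$. The conclusion of theorem \ref{th:flat} is valid. The matrix $G+H[w]$ is within $\frac12$ of the identity, and $(1+\kappa\rho)e^{(n+1)w}/J(\rho)\geq\frac12$. Let $\mathcal K=\{|x|\leq R,\ 0<\rho\leq2R\}$.

\subsection{The flows}
To a function $\varphi(x)$ we associate the vector field
\[
Y_\varphi=\varphi\,\pa_t+\sum_{a=1}^{n-1}\big[(X_a\varphi)X_{n-1+a}-(X_{n-1+a}\varphi)X_a\big].
\]
Cartan's formula gives $\mathcal L_{Y_\varphi}\vartheta=\varphi_t\,\vartheta$. For real $\varphi$, the flow of $Y_\varphi$ therefore preserves the contact planes. For $\lambda=(\lambda',\lambda'',\lambda_t)\in\CC^{2n-1}$, take
\[
\varphi=b^6\,(\lambda_t+\lambda''\cdot x'-\lambda'\cdot x''),\qquad b=1-|x|^2/R^2,
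\]
and call the resulting field $Y_\lambda$. It is linear in $\lambda$, its coefficients are polynomials divisible by $b^5$, and $Y_\lambda(0)=\lambda$.

For small $\lambda$, the time-one map $\phi_\lambda(x)=\sum_{k\geq0}Y_\lambda^kx/k!$ is holomorphic in $(\lambda,x)$ for $x$ in a complex neighborhood of the real ball $\{|x|\leq R\}$. All the terms with $k\geq1$ are divisible by $b^5$. Hence $\phi_\lambda(x)-x$ vanishes on the sphere $|x|=R$, together with its derivatives of order at most four. We keep this definition for real $x$ with $|x|\leq R$, and put $\phi_\lambda(x)=x$ for $|x|\geq R$. Then:
\begin{enumerate}
\item the map $\lambda\mapsto\phi_\lambda-\mathrm{id}$ is holomorphic, with values in the $C^4$ functions supported in $\{|x|\leq R\}$;
\item for real $\lambda$, the map $\phi_\lambda$ is a contact diffeomorphism of $\RR^{2n-1}$ which preserves the ball $\{|x|\leq R\}$;
\item $\phi_\lambda(0)=\lambda+O(|\lambda|^2)$.
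\end{enumerate}
Let $\beta(\rho)$ be smooth, with $0\leq\beta\leq1$, equal to $1$ for $\rho\leq R$ and to $0$ for $\rho\geq2R$. Define
\[
\Phi_\lambda(x,\rho)=\big(\phi_{\beta(\rho)\lambda}(x),\rho\big).
\]
For real $\lambda$, this is a diffeomorphism of $\HH$ which preserves $\mathcal K$ and is the identity outside $\mathcal K$.

\begin{lemma}\label{lem:A}
There is a matrix $A(\lambda)$ with entries in $C^{2+\alpha}_\sharp$, holomorphic in $\lambda$ near $0$, such that $A(0)$ is the identity and, for real $\lambda$ and any $h$,
\[
V_I(h\circ\Phi_\lambda)=\sum_KA_{IK}(\lambda)\,(V_Kh)\circ\Phi_\lambda.
\]
\end{lemma}

\begin{proof}
The coframe dual to $(V_0,V_i,V_*)$ is $(d\rho/\rho,\,dx^i/r,\,\vartheta/\rho)$, and $\Phi_\lambda$ preserves $\rho$. Hence
\[
A_{I0}=\delta_{I0},\qquad A_{Ii}=r^{-1}V_I(x^i\circ\Phi_\lambda),\qquad A_{I*}=\rho^{-1}(\Phi_\lambda^*\vartheta)(V_I).
\]
The only entries containing a negative power of $r$ are $A_{i*}=r^{-1}(\Phi_\lambda^*\vartheta)(X_i)$, for $1\leq i\leq2n-2$. They vanish by (2), and we set them equal to zero for complex $\lambda$ as well. The other entries are polynomials in $x$, $r$, the components of $\Phi_\lambda$, and their first derivatives with respect to $(x,\rho)$. By (1), they are holomorphic in $\lambda$ with values in the $C^3$ functions of $(x,r)$. Since $A_{IK}=\delta_{IK}$ outside $\mathcal K$, the lemma follows.
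\end{proof}

\subsection{Analytic dependence on the parameter}
Let $V_I^\lambda=\sum_K(A(\lambda)^{-1})_{IK}V_K$. Define $F_\lambda$ from $F$ by replacing each $V_I$ with $V_I^\lambda$, and each coefficient $a(x,r)$ with $a(\phi_{\beta(\rho)\lambda}(x),r)$. The coefficients being analytic, this makes sense for small complex $\lambda$. The new coefficients are holomorphic in $\lambda$ with values in the $C^1$ functions of $(x,r)$ on $\overline{\mathcal N}$. For real $\lambda$, lemma \ref{lem:A} gives
\begin{equation}\label{eq:pull}
F_\lambda[w\circ\Phi_\lambda]=F[w]\circ\Phi_\lambda=0\quad\text{on }\mathcal N.
\end{equation}

Let $\chi(x,\rho)$ be smooth up to $\rho=0$ and compactly supported in $\{|x|<3R,\ 0\leq\rho<3R\}$, with $0\leq\chi\leq1$ and $\chi=1$ near $\overline{\mathcal K}$. Set
\[
\mathcal F(\lambda,h)=\chi\,F_\lambda[w+h]+(1-\chi)\Big(\sum_IV_I^2-1\Big)h.
\]
Recall that $F[h]$ is a polynomial in $V_Ih$, $V_IV_Kh$ and $e^{(n+1)h}$, and that the $V$-derivatives of $w$ are bounded on $\mathcal N$. Therefore $\mathcal F$ is a holomorphic map from a neighborhood of $(0,0)$ in $\CC^{2n-1}\times C^{2+\alpha}_\sharp$ into $C^\alpha_\sharp$. We have $\mathcal F(0,0)=0$.

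The linearization of $F$ at $w$ is
\[
h\mapsto\det(G+H[w])\,\mathrm{tr}\big((G+H[w])^{-1}H[h]\big)-(n+1)\frac{1+\kappa\rho}{J(\rho)}e^{(n+1)w}h.
\]
It has real coefficients. By lemma \ref{lem:frame} and the choice of $R$, it is uniformly elliptic with respect to the $V_I$, and its coefficient of order zero is at most $-\frac12$. These properties are stable under convex combinations, so $\pa_h\mathcal F(0,0)$ is an isomorphism by lemma \ref{lem:iso}. The holomorphic implicit function theorem provides a holomorphic map $\lambda\mapsto h(\lambda)\in C^{2+\alpha}_\sharp$, with $h(0)=0$, whose graph contains all the zeros of $\mathcal F$ near $(0,0)$.

For real $\lambda$, let $h_\lambda=w\circ\Phi_\lambda-w$, extended by zero outside $\mathcal K$. By \eqref{eq:pull}, and because $h_\lambda$ vanishes near every point where $\chi\neq1$, we have $\mathcal F(\lambda,h_\lambda)=0$.

We claim that $h_\lambda\to0$ in $C^{2+\alpha}_\sharp$ as $\lambda\to0$. By theorem \ref{th:flat} and lemma \ref{lem:A}, the $V$-derivatives of $h_\lambda$ of order at most three are small on $\{\rho\leq\eps\}$ when $\eps$ is small, uniformly in $\lambda$. On the compact set $\mathcal K\cap\{\rho\geq\eps\}$ they tend to zero with $\lambda$, because $w$ is smooth there and $\Phi_\lambda\to\mathrm{id}$ in $C^4$. This proves the claim. Consequently, $h_\lambda=h(\lambda)$ for small real $\lambda$.

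Restricting to $x=0$ and $\rho\leq R$, we find
\[
w(\phi_\lambda(0),\rho)=w(0,\rho)+h(\lambda)(0,\rho).
\]
By (3), the map $\lambda\mapsto\phi_\lambda(0)$ has a holomorphic local inverse $\lambda(x)$, which is real for real $x$. The required extension of $w$ is
\[
w(x,\rho)=w(0,\rho)+h(\lambda(x))(0,\rho).
\]
The first term and its first two $D$-derivatives are small for small $\rho$, by theorem \ref{th:flat}. Those of the second term are $O(|x|)$, uniformly in $\rho$. Theorem \ref{th:tang} is proved.

\section{Proof of theorem \ref{th:lead}}\label{sec:lead}

We apply lemma \ref{lem:ode} for each fixed $x$. By Cauchy's inequalities, a bound for $|w|_2$ on a polydisc gives a bound of the same order for $\jet w$ on any smaller one. The polydisc will be reduced finitely many times.

By theorem \ref{th:tang}, $\jet w$ is bounded, and \eqref{eq:fuchs} gives
\[
|L_0w|\leq C_1\eta|w|_2+C\rho,
\]
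where $C_1$ depends only on $Q$ if $\eta\leq1$. For $\eps>0$, the quantity $M_\eps=\sup_\rho|w|_2(\rho+\eps)^{-1/2}$ is finite. Lemma \ref{lem:ode}(i) yields
\[
M_\eps\leq C'+C(n,\tfrac12)\,C_1\eta\,M_\eps,
\]
with $C'$ independent of $\eps$ and $x$. Choose $\eta$ so that $C(n,\frac12)C_1\eta\leq\frac12$, and let $\eps\to0$. We obtain $\jet w=O(\rho^{1/2})$.

Suppose that $\jet w=O(\rho^\gamma)$, with $\frac12\leq\gamma\leq n$. By \eqref{eq:fuchs} and \eqref{eq:source},
\[
L_0w=O(\rho^{2\gamma}+\rho^{\gamma+1}+\rho^{n+1})=O(\rho^{\gamma+1/2}).
\]
Lemma \ref{lem:ode}(i) then gives $\jet w=O(\rho^{\gamma+1/2})$. After $2n$ steps, $\jet w=O(\rho^{n+1/2})$, and hence
\[
L_0w=-f_0\rho^{n+1}+O(\rho^{n+3/2}).
\]
Since $L_0(\rho^{n+1}\log\rho)=(n+2)\rho^{n+1}$, lemma \ref{lem:ode}(ii) applies to
\[
y=w+\frac{f_0}{n+2}\,\rho^{n+1}\log\rho.
\]
The coefficient $\psi(x)$ is the uniform limit of $\rho^{-n-1}y$. It is therefore holomorphic, and real for real $x$. One more use of Cauchy's inequalities gives \eqref{eq:lead}.

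\section{Construction of $w_\psi$ and proof of theorem \ref{th:series}}\label{sec:series}

\subsection{The formal solution}
Expand the right-hand side of \eqref{eq:fuchs} as $\sum c_{i\mu}(x)\rho^i(\jet w)^\mu$, where $\mu$ is a multi-index. Choose $s\leq1$ and $M$ such that $\psi$ is bounded on $\Delta_s$ and $|c_{i\mu}|\leq M^{1+i+|\mu|}$ there. By the properties of $Q$ and by \eqref{eq:source},
\begin{equation}\label{eq:coef}
c_{i\mu}=0\ \text{ if }i+|\mu|\leq1,\qquad c_{i0}=0\ \text{ if }i\leq n,\qquad c_{n+1,0}=-f_0.
\end{equation}
We look for a solution
\[
\sum_{m\geq n+1}\rho^mp_m(x,\ell),\qquad\ell=\log\rho,
\]
where $p_m$ is a polynomial in $\ell$ of degree at most $m/(n+1)$, with coefficients holomorphic on $\Delta_s$. We have $\jet(\rho^mp_m)=\rho^mq_m$, where $q_m$ has the components $(m+\pa_\ell)^i\pa_x^\beta p_m$, for $i+|\beta|\leq2$.

The given $p_{n+1}$ solves the equation at order $\rho^{n+1}$. For $m\geq n+2$, we need
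\begin{equation}\label{eq:rec}
(m+1+\pa_\ell)(m-n-1+\pa_\ell)p_m=g_m.
\end{equation}
Here $g_m$ is a sum of products of a coefficient $c_{i\mu}$ with components of $q_{m_1},\dots,q_{m_k}$, where
\[
k=|\mu|,\qquad i+m_1+\dots+m_k=m,\qquad i+k\geq2.
\]
In particular, all the $m_l$ are less than $m$, and $g_m$ has degree at most $m/(n+1)$. The operator in \eqref{eq:rec} is invertible on polynomials of any given degree. Thus the $p_m$ are determined recursively. They are real for real $x$, and they do not depend on $\ell$ if $f_0\equiv0$.

\subsection{Convergence}
For $p=\sum_ka_k(x)\ell^k$ and an integer $\nu\geq0$, put
\[
\|p\|_\nu=\sum_k4^k\sup_{\Delta_s}\,(s-|x|_\infty)^\nu|a_k(x)|.
\]
These norms are nonincreasing in $\nu$, and $\|p\tilde p\|_{\nu+\tilde\nu}\leq\|p\|_\nu\|\tilde p\|_{\tilde\nu}$. Cauchy's inequality on a disc of radius $(s-|x|_\infty)/(\nu+1)$ gives Nagumo's estimate
\[
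\|\pa_xp\|_{\nu+1}\leq e(\nu+1)\|p\|_\nu
\]
for each first derivative $\pa_x$.

Let $m\geq n+2$, so that $m-n-1\geq m/(n+2)$. If $p$ has degree at most $m/(n+1)$, then
\[
\|\pa_\ell p\|_\nu\leq\frac m{4(n+1)}\|p\|_\nu\leq\frac{m-n-1}2\|p\|_\nu.
\]
Equation \eqref{eq:rec} therefore gives $\|p_m\|_\nu\leq Cm^{-2}\|g_m\|_\nu$. Let $y_m$ be the largest of the norms $\|\cdot\|_{2m-2}$ of the components of $q_m$. The number $y_{n+1}$ is finite. For $m\geq n+2$, Nagumo's estimate yields
\[
y_m\leq Cm^2\|p_m\|_{2m-4}\leq C_2\|g_m\|_{2m-4},
\]
with $C_2$ independent of $m$.

In each product which makes up $g_m$, the indices of the norms add up to
\[
\sum_l(2m_l-2)=2m-2(i+k)\leq2m-4.
\]
Hence $\|g_m\|_{2m-4}$ does not exceed the coefficient of $\rho^m$ in $\mathcal R(\rho,\sum_{l<m}y_l\rho^l)$, where
\[
\mathcal R(\rho,Y)=\sum_{i+|\mu|\geq2}M^{1+i+|\mu|}\rho^iY^{|\mu|}.
\]
This series converges near the origin and vanishes there to second order. By the implicit function theorem, the equation
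\[
Y=y_{n+1}\rho^{n+1}+C_2\mathcal R(\rho,Y)
\]
has a holomorphic solution $Y=\sum_{m\geq1}Y_m\rho^m$. Its coefficients are nonnegative, and $y_m\leq Y_m$ by induction.

Writing $p_m=\sum_ka_{mk}\ell^k$, we conclude that $|a_{mk}|\leq C^m$ on $\Delta_{s/2}$. The series
\[
W(x,\rho,\sigma)=\sum_{m\geq n+1}\ \sum_{k\leq m/(n+1)}a_{mk}(x)\,\rho^{m-(n+1)k}\sigma^k
\]
therefore converges near the origin. On functions of $(x,\rho,\sigma)$, with $\sigma=\rho^{n+1}\log\rho$, the operator $D$ acts as
\[
\rho\pa_\rho+\big((n+1)\sigma+\rho^{n+1}\big)\pa_\sigma.
\]
Both sides of \eqref{eq:fuchs} are thus convergent power series in $(\rho,\sigma)$, and they have the same coefficients by construction. So $w_\psi$ is a solution. Finally, the terms with $m\geq n+2$ contribute $O(\rho^{n+2}\log^2\rho)$ to $\jet w_\psi$, which gives \eqref{eq:lead}.

\section{Proof of theorem \ref{th:uniq}}\label{sec:uniq}

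Let $h=w-w_\psi$ and $\gamma_0=n+\frac32$. By theorems \ref{th:lead} and \ref{th:series}, there are $s,\rho_0\leq1$ such that, on $\Delta_s\times(0,\rho_0]$,
\[
|\jet h|\leq M_0\rho^{\gamma_0},\qquad|\jet w|+|\jet w_\psi|\leq C\rho.
\]
Subtracting the two equations \eqref{eq:fuchs}, and recalling that $Q$ vanishes to second order, we find
\[
|L_0h|\leq C_0\,\rho\,|\jet h|.
\]

Suppose that $|\jet h|\leq M\rho^\gamma$ on $\Delta_{s'}\times(0,\rho_0]$, with $\gamma\geq\gamma_0$ and $s'\leq s$. Apply lemma \ref{lem:ode}(ii) with exponent $\gamma+1$. The coefficient of $\rho^{n+1}$ vanishes, since $h=o(\rho^{n+1})$. Hence $|D^ih|\leq CM\gamma^{i-2}\rho^{\gamma+1}$ for $i=0,1,2$. By Cauchy's inequalities,
\[
|\jet h|\leq C_3M\Big(1+\frac1{\gamma\eps}\Big)^2\rho^{\gamma+1}\quad\text{on }\Delta_{s'-\eps}\times(0,\rho_0],
\]
where $C_3$ is independent of $M$, $\gamma$, $s'$ and $\eps$.

Use this estimate $N$ times, with $\eps=s/(2N)$. At the $k$-th step, $\gamma=\gamma_0+k-1\geq k$, so that $1+1/(\gamma\eps)\leq3N/(sk)$. Since $N^N\leq e^NN!$, we obtain
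\[
|h|\leq M_0\big(9e^2C_3s^{-2}\rho\big)^N\quad\text{on }\Delta_{s/2}\times(0,\rho_0].
\]
Letting $N\to\infty$, we see that $h=0$ for $\rho<s^2/(9e^2C_3)$. This proves theorem \ref{th:uniq}, and with it the results of the introduction.

\begin{thebibliography}{EMM}

\bibitem[A]{A} S. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf115} (1990), 91--107.

\bibitem[BG]{BG} M. S. Baouendi and C. Goulaouic, Nonanalytic-hypoellipticity for some degenerate elliptic operators, \emph{Bull. Amer. Math. Soc.} {\bf78} (1972), 483--486.

\bibitem[Bl]{Bl} J. S. Bland, Local boundary regularity of the canonical Einstein--K\"ahler metric on pseudoconvex domains, \emph{Math. Ann.} {\bf263} (1983), 289--301.

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation, \emph{Comm. Pure Appl. Math.} {\bf33} (1980), 507--544.

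\bibitem[EMM]{EMM} C. L. Epstein, R. B. Melrose and G. A. Mendoza, Resolvent of the Laplacian on strictly pseudoconvex domains, \emph{Acta Math.} {\bf167} (1991), 1--106.

\bibitem[F]{F} C. Fefferman, Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains, \emph{Ann. of Math.} {\bf103} (1976), 395--416.

\bibitem[GeT]{GeT} R. G\'erard and H. Tahara, \emph{Singular Nonlinear Partial Differential Equations}, Vieweg, 1996.

\bibitem[Go]{Go} S. Gontard, On the K\"ahler--Einstein metric at strictly pseudoconvex points, \emph{Complex Var. Elliptic Equ.} {\bf64} (2019).

\bibitem[Gr]{Gr} C. R. Graham, Higher asymptotics of the complex Monge--Amp\`ere equation, \emph{Compositio Math.} {\bf64} (1987), 133--155.

\bibitem[HJ]{HJ} Q. Han and X. Jiang, Asymptotics and convergence for the complex Monge--Amp\`ere equation, \emph{Ann. PDE} {\bf10} (2024).

\bibitem[HJ2]{HJ2} Q. Han and X. Jiang, Boundary regularity of minimal graphs in the hyperbolic space, \emph{J. Reine Angew. Math.} {\bf801} (2023), 239--272.

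\bibitem[HS]{HS} J. Hu and L. Sheng, Convexity of the potential function of the Einstein--K\"ahler metric on a convex domain, arXiv:2603.10530.

\bibitem[K]{K} S. Kichenassamy, Boundary blow-up and degenerate equations, \emph{J. Funct. Anal.} {\bf215} (2004), 271--289.

\bibitem[K2]{K2} S. Kichenassamy, On a conjecture of Fefferman and Graham, \emph{Adv. Math.} {\bf184} (2004), 268--288.

\bibitem[KL]{KL} S. Kichenassamy and W. Littman, Blow-up surfaces for nonlinear wave equations, I and II, \emph{Comm. Partial Differential Equations} {\bf18} (1993), 431--452 and 1869--1899.

\bibitem[KRS]{KRS} H. Koch, A. R\"uland and W. Shi, The variable coefficient thin obstacle problem: higher regularity, \emph{Adv. Differential Equations} {\bf22} (2017), 793--866.

\bibitem[LM]{LM} J. M. Lee and R. Melrose, Boundary behaviour of the complex Monge--Amp\`ere equation, \emph{Acta Math.} {\bf148} (1982), 159--192.

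\bibitem[MY]{MY} N. Mok and S.-T. Yau, Completeness of the K\"ahler--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions, \emph{Proc. Sympos. Pure Math.} {\bf39}, Part 1 (1983), 41--59.

\bibitem[S]{S} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} {\bf32} (2007), 557--578.

\bibitem[Ta]{Ta} D. S. Tartakoff, The local real analyticity of solutions to $\Box_b$ and the $\bar\pa$-Neumann problem, \emph{Acta Math.} {\bf145} (1980), 177--204.

\bibitem[Tr]{Tr} F. Treves, Analytic hypo-ellipticity of a class of pseudodifferential operators with double characteristics and applications to the $\bar\pa$-Neumann problem, \emph{Comm. Partial Differential Equations} {\bf3} (1978), 475--642.

\end{thebibliography}

\end{document}
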